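\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\rfr#1{eq. (\ref{#1})}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\vl}{\boldsymbol{l}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vr}{\hat{\boldsymbol{r}}}

\begin{document}

\noindent{\bf\LARGE The quadrupole mass moment of HD 209458 from two decades of transit durations}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We constrain the quadrupole mass moment $J_2$ of HD 209458 by combining the transit durations of its planet Osiris, taken from published HST, Spitzer, JWST and TESS solutions, with the projected obliquity $\lambda\simeq1.06^\circ$ measured with ESPRESSO. The secular precession of both the orbit and the star is treated exactly, and its period is assumed to exceed 30 yr. For an orbit within $5^\circ$ of the stellar equator we find $J_2=(3\pm9)\times10^{-5}$, and $|J_2|<2.4\times10^{-4}$ at 95\% confidence. The error is about 40 times smaller than that of the previous dynamical estimate, $(3.5\pm385.1)\times10^{-5}$, made for the same geometry. A stellar axis tilted up to $45^\circ$ out of the plane of the sky still gives $|J_2|<1.2\times10^{-3}$. We also show that the orbital period, on which the previous estimate rested, cannot separate $J_2$ from the stellar mass.
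\end{abstract}

\section{Introduction}

The quadrupole mass moment $J_2$ of a star depends on how mass and rotation are distributed inside it. A close planet responds to $J_2$ directly, so its motion tests what is otherwise inferred from the surface rotation and a model of the interior.

Here we bound the quadrupole of HD 209458 through the transit duration of its planet HD 209458b, `Osiris'. Indirect evaluations give $J_2\sim10^{-6}$ (Miralda-Escud\'e 2002; Winn et al. 2005). The only dynamical constraint known to us is that of Iorio (2006). Taking the orbit to be circular and within about $5^\circ$ of the stellar equator, he obtained from the orbital period
\begin{equation}
J_2=(3.5\pm385.1)\times10^{-5}.\label{old}
\end{equation}

The idea of measuring $J_2$ from the drift of the transit duration is due to Miralda-Escud\'e (2002), and was developed by Iorio (2011) and Damiani \& Lanza (2011). The mutual precession of orbit and star is also well known (e.g. Barnes et al. 2013). Quadrupoles of order $10^{-4}$ have been measured through precession in hot, rapidly rotating stars with strongly misaligned planets, such as Kepler-13A (Szab\'o et al. 2012; Masuda 2015), WASP-33 (Johnson et al. 2015) and KELT-9 (Stephan et al. 2022).

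The method needs a non-zero sky-projected obliquity $\lambda$. For HD 209458 this has only recently been measured with the required precision (Bourrier et al. 2024), and it is about one degree. Such a small angle raises a further difficulty. A large $J_2$ could have reversed the sign of $\lambda$ between two observations and brought the duration back to its starting value. We exclude this possibility with an exact three-epoch relation, and obtain limits that hold uniformly in the poorly known inclination and angular momentum of the star.

\section{The use of the transit duration of Osiris}\label{main}

Let a planet of mass $m$ move on a circular orbit of radius $a$, period $P=2\pi/n$ and inclination $i$ around a star of mass $M$ and radius $R$. With $A=a/R$ and impact parameter $b=A\cos i$, the centre of the planet stays in front of the stellar disk for a time
\begin{equation}
T=\frac{P}{\pi}\arcsin\sqrt{\frac{1-b^2}{A^2-b^2}}.\label{dur}
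\end{equation}
For the parameters of Table \ref{val}, $T=9503$ s and $dT/db=-C$, with $C=6510$ s. Within 100 s of this duration, \rfr{dur} is linear in $b$ to about 2 s or better. All the measurements lie in this range, so from now on we use $T$ as a linear measure of $b$.

Let $i_\star$ be the inclination of the stellar spin and $\psi$ the true obliquity, so that $\cos\psi=\cos i\cos i_\star+\sin i\sin i_\star\cos\lambda$. Let $\kappa=L/S$ be the ratio of the orbital to the spin angular momentum. As derived in Appendix \ref{prec}, $T$ is a constant plus a sinusoid of angular frequency
\begin{equation}
\Omega\leq(1+\kappa)\,\nu\,|J_2\cos\psi|,\qquad
\nu=\frac{3n}{2A^2}=12.60\ {\rm yr}^{-1}.\label{freq}
\end{equation}
Its rate at the mean epoch $t_0=2019.62$ of the two ESPRESSO transits is
\begin{equation}
\dot T_0=Q\,g\,J_2,\qquad Q=CA\nu\sin\lambda,\qquad
g=\cos\psi\sin i\sin i_\star.\label{rate}
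\end{equation}
Here and below the angles refer to $t_0$. Bourrier et al. (2024) find $\lambda=1.055^{+0.073}_{-0.077}$ deg, which gives
\begin{equation}
Q=1.33\times10^4\,(1\pm0.073)\ {\rm s\ yr}^{-1}.\label{Q}
\end{equation}

We use three independent durations:
\begin{equation}
\left\{\begin{array}{lll}
T_1=9525\pm36\ {\rm s}, & t_1=2000.33 & \text{(HST)},\\[3pt]
T_2=9500\pm6\ {\rm s}, & 2007.9\leq t_2\leq2014.2 & \text{(Spitzer)},\\[3pt]
T_3=9503\pm8\ {\rm s}, & 2022.6\leq t_3\leq2024.7 & \text{(JWST and TESS)}.
\end{array}\right.\label{data}
\end{equation}

The first is the value $9525^{+16}_{-14}$ s fitted by Beaulieu et al. (2010, Sect. 3.2) to the light curve of Brown et al. (2001). We added 32 s in quadrature to its error, since \rfr{dur} differs by about that much from the small-angle definition of the duration to which they refer.

The second is from Morello (2018), as tabulated by Morello et al. (2022). In that analysis the transit geometry is set by the Spitzer/IRAC light curves, so we assign it to the IRAC era. We read it as the duration defined by \rfr{dur}. This reading is supported by the Spitzer solution of Evans et al. (2015), $A=8.87$ and $b=0.499$, for which \rfr{dur} gives 9501 s.

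The third follows from \rfr{dur} and the joint JWST and TESS fit of Maguire et al. (2026). The covariance of $A$ and $b$ is not tabulated there, so the error is our own assignment. The statistical error of a duration is about twice that of the mid-transit time (Carter et al. 2008), which here means about 2 s. A different reduction of the JWST data, with free limb darkening, gave $A=8.84$ and $i=86.74^\circ$ (Xue et al. 2024), that is, $T=9510$ s. Our 8 s covers both the statistical error and this difference.

Both $T_2$ and $T_3$ combine several transits, and we treat them as weighted means. A weighted mean of a continuous function equals its value at some intermediate time. We therefore let $t_2$ and $t_3$ range over the whole observing intervals in \rfr{data}, and always take the least favourable choice.

As for the star, we assume that it precesses as a whole, with constant $J_2$, and that
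\begin{equation}
\sin i_\star\geq0.7,\qquad \kappa\leq4\sin i_\star,\qquad
2\pi/\Omega\geq30\ {\rm yr}.\label{hyp}
\end{equation}
Given $v\sin i_\star$ and $R$, the first condition says that the rotation period exceeds about 9.6 d; spot crossings indicate 9.9 or 11.4 d (Silva-Valio 2008). For the second, write $S=\gamma MRv$. In terms of the radial velocity semiamplitude $K_\star$,
\begin{equation}
\kappa=\frac{AK_\star}{\gamma v\sin i}=\frac{0.171}{\gamma}\sin i_\star,
\end{equation}
so it suffices that $\gamma\geq0.043$. The solar value is about 0.07, and a rapidly rotating core would only increase $\gamma$. The third condition rules out aliasing of the sparse sampling. By \rfr{freq} it is automatic for $|J_2|\leq3.3\times10^{-3}$, and the expected precession period is of order $10^5$ yr.

If $\psi\leq5^\circ$, as in Iorio (2006), then $0.98\leq g\leq1$. To first order in $J_2$, the two precise durations and the shortest allowed baseline, 8.4 yr, give
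\begin{equation}
J_2\simeq\frac{T_3-T_2}{Q\,(t_3-t_2)}=(3\pm9)\times10^{-5}.\label{est}
\end{equation}

To go beyond first order, we introduce the intervals
\begin{equation}
h_1=\frac{t_2-t_1}{2},\quad h_2=\frac{t_3-t_2}{2},\quad
H=h_1+h_2,\quad d=t_0-\frac{t_2+t_3}{2}.\label{times}
\end{equation}
Whatever the amplitude and phase of the sinusoid (Appendix \ref{prec}),
\begin{equation}
Q\,g\,J_2=\alpha\,(T_3-T_2)+\beta\,(T_1-T_2),\label{three}
\end{equation}
where
\begin{equation}
\alpha=\frac{\Omega\sin\Omega(H+d)}{2\sin\Omega h_2\,\sin\Omega H},\qquad
\beta=\frac{\Omega\sin\Omega d}{2\sin\Omega h_1\,\sin\Omega H}.\label{ab}
\end{equation}
In Appendix \ref{conf} we bound these coefficients over all the configurations allowed by \rfr{data} and \rfr{hyp}. With independent Gaussian errors on the three durations and on $\lambda$, the outcome is
\begin{equation}
g\,|J_2|<5.2\times10^{-4}.\label{limg}
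\end{equation}
For $i\simeq86.7^\circ$, the condition $\sin i_\star\geq0.7$ implies $\cos\psi>0.65$ and $g>0.45$. Hence
\begin{equation}
|J_2|<1.2\times10^{-3}\qquad(\sin i_\star\geq0.7).\label{limgen}
\end{equation}
For a nearly equatorial orbit, \rfr{limg} leaves $T(t)$ too little curvature to hide its drift between $t_2$ and $t_3$. Appendix \ref{conf} then sharpens the limit to
\begin{equation}
|J_2|<2.4\times10^{-4}\qquad(\psi\leq5^\circ).\label{lim}
\end{equation}
The limits of \rfr{limg}--\rfr{lim} hold jointly with at least 95\% confidence.

A check on \rfr{est} can be made without any duration or assigned error. The HST impact parameter of Torres et al. (2008), $b=0.507\pm0.005$, precedes that of Table \ref{val} by at least 19 yr. From \rfr{rate}, $\dot b\simeq-2.04\,J_2$ yr$^{-1}$ for $g\simeq1$. To first order this gives $J_2=(-0.8\pm1.4)\times10^{-4}$, in agreement with \rfr{est}.

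Other causes of drift are small compared with the error of 1.2 s yr$^{-1}$ that underlies \rfr{est}. The proper motion, $\mu\simeq35$ mas yr$^{-1}$, contributes at most $CA\mu\simeq0.01$ s yr$^{-1}$. The Lense--Thirring precession, $2GS/(c^2a^3)\sim10^{-7}$ yr$^{-1}$, mimics $J_2\sim10^{-8}$. For a small eccentricity $e$, apsidal motion at the rate $\dot\omega$ gives
\begin{equation}
|\dot T|\simeq T\,\frac{1-2b^2}{1-b^2}\,|\dot\omega\,e\cos\omega|.
\end{equation}
Since $e\cos\omega=0.00004\pm0.00033$ (Crossfield et al. 2012), this is below 0.1 s yr$^{-1}$ even for $\dot\omega=10^{-2}$ yr$^{-1}$, twenty times the relativistic rate. Like Iorio (2006), we assume that no other planet perturbs the orbit appreciably.

\section{Discussion and conclusions}

The transit duration of Osiris shows no change between 2000 and 2024. Together with the measured projected obliquity, this gives $J_2=(3\pm9)\times10^{-5}$ for an orbit within $5^\circ$ of the stellar equator. The error is about 40 times smaller than that of \rfr{old}, and the 95\% limit of \rfr{lim} is itself 16 times smaller. Even with obliquities of more than $40^\circ$ allowed, the limit of \rfr{limgen} is a third of that error. The coefficient $Q$ involves only $P$, $a/R$, $b$ and $\lambda$, so the stellar mass does not enter it.

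These comparisons take \rfr{old} at face value. Appendix \ref{per} shows that the orbital period actually determines $J_2$ only to about $\pm0.2$, even when $M$ and $R$ are held fixed. The period is, however, sensitive to changes in $J_2$, and it supports our assumption that $J_2$ is constant.

Our result has three limitations. First, it relies on the published $\lambda$: the error in \rfr{est} scales as $1/|\lambda|$, and no limit would follow for $\lambda=0$. The measured angle corresponds to a velocity offset of only 40 m s$^{-1}$ along the transit chord, so unmodelled convective line shifts could bias it. It also depends on the ephemeris. Casasayas-Barris et al. (2021) obtained $0.48^\circ$ and $1.58^\circ$ from the same spectra with two sets of transit parameters whose mid-times were 76 s apart. The ephemeris of Maguire et al. (2026) falls 51 s after the first, and linear interpolation gives $1.2^\circ$, close to the value we adopted.

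Second, we combined published fits and did not reanalyse the photometry. An unrecognized offset of 10 s between $T_2$ and $T_3$ would move \rfr{est} by $9\times10^{-5}$. Ignoring the strong anticorrelation of $A$ and $b$ would raise the error of $T_3$ to 17 s, and that of \rfr{est} to $1.6\times10^{-4}$.

Third, we obtain an upper limit and not a detection. The expected $J_2\sim10^{-6}$ changes the duration by only about 0.01 s per year, and remains out of reach.

The inputs needed to repeat the calculation, besides \rfr{data}, are collected in Table \ref{val}.

\begin{table}[ht]
\caption{Adopted parameters of the HD 209458 system. The last three enter only the justification of \rfr{hyp} and order-of-magnitude estimates.}\label{val}
\begin{tabular}{llll}
\noalign{\hrule height 1.5pt}
quantity & numerical value & units & reference\\
\hline
$P$ & $3.52474890\pm0.00000014$ & d & {\small(Maguire et al. 2026)}\\
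$A$ & $8.803\pm0.011$ & -- & {\small(Maguire et al. 2026)}\\
$b$ & $0.5101\pm0.0018$ & -- & {\small(Maguire et al. 2026)}\\
$\lambda$ & $1.055^{+0.073}_{-0.077}$ & deg & {\small(Bourrier et al. 2024)}\\
$v\sin i_\star$ & $4.272\pm0.007$ & km s$^{-1}$ & {\small(Bourrier et al. 2024)}\\
$K_\star$ & $82.9\pm0.4$ & m s$^{-1}$ & {\small(Maguire et al. 2026)}\\
$R$ & $1.160\pm0.027$ & R$_\odot$ & {\small(Casasayas-Barris et al. 2021)}\\
\noalign{\hrule height 1.5pt}
\end{tabular}
\end{table}

\appendix

\section{The precession of the orbit and of the stellar spin}\label{prec}

Let $\vl$ and $\vs$ be the unit vectors along the orbital and spin angular momenta. The quadrupole exerts on the orbit the torque
\begin{equation}
-\frac{3GMmR^2J_2}{a^3}\,(\vs\cdot\vr)\;\vr\times\vs .
\end{equation}
Over a circular orbit, $(\vs\cdot\vr)\,\vr$ averages to $(\vs-\vl\cos\psi)/2$. Dividing by $L=Mmna^2/(M+m)$ and conserving the total angular momentum, we get
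\begin{equation}
\dot{\vl}=w\,\vl\times\vs,\qquad \dot{\vs}=-\kappa\,\dot{\vl},\qquad
w=\nu J_2\cos\psi.\label{eom}
\end{equation}
Both $\cos\psi=\vl\cdot\vs$ and $\vu=\vs+\kappa\vl$ are constant, and $\dot{\vl}=w\,\vl\times\vu$. Thus $\vl$ rotates uniformly about $\vu$ at the rate $\Omega=|w||\vu|\leq(1+\kappa)|w|$, which is \rfr{freq}. As $b/A$ is the component of $\vl$ along the line of sight, $T$ is a constant plus a sinusoid of that frequency.

At $t_0$, take the $z$ axis towards the observer and write
\begin{equation}
\vl=(0,\sin i,\cos i),\qquad
\vs=(\sin i_\star\sin\lambda,\ \sin i_\star\cos\lambda,\ \cos i_\star).
\end{equation}
This is the convention of Cegla et al. (2016); the opposite one would reverse the signs of our central values of $J_2$ and leave the limits unchanged. The $z$ component of \rfr{eom} reads $\dot b=-Aw\sin i\sin i_\star\sin\lambda$, which gives \rfr{rate}. Moreover $|\ddot{\vl}|=\Omega|w|\sin\psi$, so at all times
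\begin{equation}
|\ddot T|\leq CA\,(1+\kappa)\,\nu^2J_2^2\sin\psi.\label{curv}
\end{equation}

Now let $\tau_j=(t_j+t_{j+1})/2$ for $j=1,2$, so that $\tau_2-\tau_1=H$ and $t_0-\tau_2=d$. Since $\dot T$ is a pure sinusoid, integration and the addition formulas give
\begin{align}
T_{j+1}-T_j&=\frac{2\sin\Omega h_j}{\Omega}\,\dot T(\tau_j),\label{mid}\\
\dot T_0\sin\Omega H&=\dot T(\tau_2)\sin\Omega(H+d)-\dot T(\tau_1)\sin\Omega d.
\end{align}
Eliminating $\dot T(\tau_1)$ and $\dot T(\tau_2)$ yields \rfr{three}--\rfr{ab}.

\section{The confidence limits}\label{conf}

We use Neyman's construction. A configuration is a choice of $J_2$ and of all the other unknowns, including $i_\star$, $\kappa$, $t_2$ and $t_3$. We reject a value of $J_2$ only if every configuration having that value is rejected. Each configuration undergoes at most one two-sided test at the 5\% level, so the coverage is at least 95\%.

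We write $\sinc z=\sin z/z$ and $x=g|J_2|$. Epochs are in years and durations in seconds. From \rfr{data} and \rfr{hyp},
\begin{equation}
\begin{gathered}
3.785\leq h_1\leq6.935,\qquad 4.2\leq h_2\leq8.4,\qquad 11.135\leq H<12.2,\\
0.17\leq d\leq4.37,\qquad \Omega<0.2095.
\end{gathered}
\end{equation}
Any transiting orbit has $\sin i>0.993$, so \rfr{freq} also gives
\begin{equation}
\Omega\leq\frac{\nu x}{\sin i}\left(4+\frac{1}{\sin i_\star}\right)\leq70\,x.\label{Ox}
\end{equation}

\paragraph{Configurations with $x\geq5.2\times10^{-4}$.}
For these we test \rfr{three}. Put $f=1/\sinc(12.2\,\Omega)$, and write
\begin{equation}
\alpha=\frac{2t_0-t_1-t_2}{(t_3-t_2)(t_3-t_1)}\cdot
\frac{\sinc\Omega(H+d)}{\sinc\Omega h_2}\cdot\frac{1}{\sinc\Omega H}.
\end{equation}
The first factor increases with $t_2$ and decreases with $t_3$, so it is below 0.133. The second is at most 1 in modulus. For $\Omega(H+d)\leq\pi$ this holds because $\sinc$ decreases on $[0,\pi]$. Otherwise the numerator is at most $1/\pi$ in modulus, while the denominator exceeds 0.55. The third factor is at most $f$.

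Next, $\Omega d$ and $\Omega h_1$ are below $\pi/2$, so
\begin{equation}
\frac{\sin\Omega d}{\sin\Omega h_1}\leq
\frac{\sin(4.37\,\Omega)}{\sin(3.785\,\Omega)}\leq\frac{4.37}{3.785},
\qquad \frac{\Omega}{\sin\Omega H}\leq\frac{f}{11.135}.
\end{equation}
Altogether,
\begin{equation}
|\alpha|\leq0.133f,\qquad 0\leq\beta\leq0.052f.
\end{equation}
The measured right-hand side of \rfr{three} is then at most $(0.133\times3+0.052\times25)f<1.70f$ in modulus. Its variance is
\begin{equation}
8^2\alpha^2+6^2(\alpha+\beta)^2+36^2\beta^2\leq5.87f^2.
\end{equation}
Put $y=Qx/f$. Including the error on $Q$, a configuration is rejected whenever
\begin{equation}
y-1.70>1.96\sqrt{5.87+(0.073\,y)^2}.
\end{equation}
This holds at $y=6.6$, and for all larger $y$ because the left-hand side grows faster.

For $5.2\times10^{-4}\leq x\leq3\times10^{-3}$, \rfr{Ox} gives $12.2\,\Omega\leq854x<\pi$. Therefore
\begin{equation}
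y\geq\frac{Q}{854}\sin(854x)\geq15.5\,\min(\sin0.444,\ \sin2.562)>6.6.
\end{equation}
For $x>3\times10^{-3}$, the bound $\Omega<0.2095$ gives $1/f>0.21$, and so $y>8$. All these configurations are rejected, which establishes \rfr{limg}.

\paragraph{The remaining configurations with $\psi\leq5^\circ$.}
Here $J\equiv|J_2|<5.31\times10^{-4}$, and we test those with $J\geq2.4\times10^{-4}$. We have $Qg\geq1.30\times10^4$. By \rfr{freq}, $\Omega<0.034$, so $\sinc\Omega h_2\geq0.986$. By \rfr{curv}, $|\ddot T|\leq4.0\times10^6J^2$. With $\Delta=t_3-t_2$, \rfr{mid} becomes
\begin{equation}
T_3-T_2=\Delta\,\sinc(\Omega h_2)\,(QgJ_2+r),\qquad
|r|\leq4.0\times10^6J^2d.
\end{equation}
The measured difference is $3\pm10$, and the error on $Q$ adds at most $971\,\Delta J$ in quadrature. A configuration is thus rejected if
\begin{equation}
\Phi\equiv0.986\,\Delta J\,(1.30\times10^4-4.0\times10^6Jd)-3
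-1.96\sqrt{100+(971\,\Delta J)^2}>0.
\end{equation}
Since $t_3>t_0$,
\begin{equation}
\frac{\partial\Phi}{\partial t_3}\geq
0.986\,J\left[1.30\times10^4+4.0\times10^6J(t_3-t_0)\right]-1904\,J>0,
\end{equation}
so it is enough to take $t_3=2022.6$. Then $d=\Delta/2-2.98$ with $8.4\leq\Delta\leq14.7$, and $\Phi$ is concave in each of $\Delta$ and $J$ separately. Its minimum therefore lies at one of the four corners, where its values are
\begin{equation}
\begin{array}{c|cc}
 & J=2.4\times10^{-4} & J=5.31\times10^{-4}\\ \hline
\Delta=8.4 & 0.5 & 21.4\\
\Delta=14.7 & 6.9 & 1.0
\end{array}
\end{equation}
All are positive, which establishes \rfr{lim}.

\section{The information carried by the orbital period}\label{per}

For a circular equatorial orbit, the Newtonian balance of forces is
\begin{equation}
n^2a^3=G(M+m)(1+\epsilon),\qquad \epsilon=\frac{3J_2}{2A^2}.\label{kep}
\end{equation}
Change $J_2$, and multiply $M$ and $m$ by the common factor that keeps $(M+m)(1+\epsilon)$ fixed. Both bodies then follow the same barycentric trajectories as before, so the transit times and radial velocities do not change. The orbit cannot tell $J_2$ from the mass.

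If $M+m$ and $R$ are supplied from elsewhere, one still needs a value of $a$ that is not derived from Kepler's third law. The star's radial velocity, which Iorio (2006) invokes for this purpose, gives only the combination $am\sin i/(M+m)$. The light curve does give $a=AR$, and \rfr{kep} becomes
\begin{equation}
J_2=\frac{2A^2}{3}\left[\frac{n^2A^3R^3}{G(M+m)}-1\right].
\end{equation}
The present error on $A$ alone then produces $\delta J_2\simeq2A\,\delta A\simeq0.2$. The much smaller error in \rfr{old} would require $a^3/(M+m)$ to be known independently to better than one part in $10^4$.

The mass drops out if one considers slow changes of $J_2$ instead (Applegate 1992; Watson \& Marsh 2010). At constant $na^2$, \rfr{kep} gives $n\propto(1+\epsilon)^2$, whence $\Delta P/P=-3\,\Delta J_2/A^2$. The transits of 2000--2003 gave $P=3.52474859\pm0.00000038$ d (Knutson et al. 2007). Comparison with Table \ref{val} yields $\Delta P/P=(9\pm11)\times10^{-8}$. Barring a cancellation with some other effect, the quadrupole has changed over two decades by only
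\begin{equation}
\Delta J_2=(-2\pm3)\times10^{-6},
\end{equation}
far less than the error in \rfr{est}.

\end{document}
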